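\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tcz}{\ensuremath{\mathrm{TC}^{0}}}
\newcommand{\Is}{\mathrm{Is}}

\title{Nilpotent subgroup problems via homomorphisms to $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Macdonald, Miasnikov and Ovchinnikov: for nilpotent groups of bounded class and rank, subgroup conjugacy, normalizers, coset intersections, isolators and torsion subgroups can be computed in \tcz{}, in logspace and quasilinear time, and in quartic time from compressed input. Each problem is reduced to a bounded number of uses of one operation in a fixed matrix group, namely finding a fibre of a homomorphism to $\Z$.
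\end{abstract}

\tableofcontents

\section{Introduction}

Macdonald, Miasnikov and Ovchinnikov \cite{MMO19} showed that the main problems about subgroups of a nilpotent group $G=\langle X\mid R\rangle$ have very low complexity once the class and $|X|$ are bounded, even when the presentation is part of the input. Their list consists of conjugacy of subgroups and of tuples, normalizers, coset intersection, the torsion subgroup and isolators. Their proofs call seven subroutines from \cite{MMNV22} and \cite{MW17}, and recurse through subgroups and quotients, for which new presentations are computed along the way. The isolator, for instance, is reached through a tower of normalizers and repeated torsion computations, which in turn rest on conjugacy of tuples and coset intersection.

Here we prove all of these results without assuming any of those subroutines. We lift the input to one fixed free nilpotent group $F$, realized by unitriangular matrices, and compute only in $F$ and $F\times F$. The basic operation is to solve $\lambda(p)=t$, where $\lambda$ is a homomorphism from a subgroup to $\Z$. This is Euclid's algorithm followed by a few commutators. Doing it once for each matrix entry intersects a coset in $F\times F$ with the diagonal. Coset intersection is one such diagonal intersection, and conjugacy of subgroups takes one for each generator in an echelon basis. The isolator of $H$ is found by passing to kernels of homomorphisms to $\Z$ that vanish on $H$, and the torsion subgroup is the isolator of the trivial subgroup. After the input has been read, only a bounded number of arithmetic operations and gcds are performed, so a single argument gives every complexity bound.

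Algorithms for nilpotent groups go back at least to \cite{KRR69}. The echelon bases we use are standard \cite{Sim94}, and Lo \cite{Lo98} gave practical algorithms for intersections, normalizers and subgroup conjugacy. Several other ingredients are also borrowed. Lemma~\ref{Lem:Diagonal} is a form of the central series method for equalizers and twisted conjugacy of Roman'kov and Ventura \cite{RV09} and of Myasnikov, Nikolaev and Ushakov \cite{MNU14}. Turning conjugacy of elements into an intersection in a direct square is familiar from permutation group algorithms (see \cite{Luk93}). Matching two subgroups from the bottom up, by the invariance of leading terms, is also the plan of \cite{MMO19}. Our isolator algorithm rests on a classical lemma (see \cite[Lemma~5.2]{GHR99}), and a similar descent is used for hidden subgroups of finite nilpotent groups (see \cite{IS26}). Working in a fixed free nilpotent group, and the fact that unary extended gcds are in \tcz{}, come from \cite{MW17}. Absorbing generators one at a time into a canonical basis comes from \cite{MMNV22}. What we add is the reduction of the whole list of problems to a single operation.

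Our constants depend on the number of generators, so the method does not answer the following question.

\begin{problem}
Which of these problems can be solved in polynomial time when the class is bounded but $|X|$ is not?
\end{problem}

\section{Background}

We set up matrices (\S\ref{Sec:Matrices}), bases of subgroups (\S\ref{Sec:Subgroups}) and the models of computation (\S\ref{Sec:Models}), and then construct the subroutines (\S\ref{Sec:Fundamental}). Positive integers $c$ and $r$ are fixed throughout, and \emph{bounded} means bounded in terms of them. Every input group $G=\langle X\mid R\rangle$ is nilpotent of class at most $c$ and has $|X|\le r$. Treating the finitely many values of $|X|$ separately, we regard $X$ as fixed. We write $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$, and longer commutators are left-normed.

\subsection{Unitriangular matrices}\label{Sec:Matrices}

Let $F$ be the free nilpotent group of class $c$ on $X$. Like every finitely generated torsion-free nilpotent group, it embeds in some $\mathrm{UT}_d(\Z)$ \cite[\S17.2]{KM79}. We fix an embedding and store elements of $F$ as matrices. A product of $d$ strictly upper triangular matrices is zero, so
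\begin{align}
y_1\cdots y_\ell&=\sum_{0\le k<d}\ \sum_{i_1<\dots<i_k}(y_{i_1}-1)\cdots(y_{i_k}-1),\label{Eq:Product}\\
g^t&=\sum_{0\le k<d}\binom{t}{k}(g-1)^k\qquad(t\in\Z).\label{Eq:Power}
\end{align}
By (\ref{Eq:Product}), a word of length $\ell$ over $X^{\pm1}$ has entries of size $O(\ell^d)$.

List the $m=d(d-1)/2$ entries above the diagonal as $\alpha_1(g),\dots,\alpha_m(g)$, one superdiagonal after another, starting next to the diagonal. Put
\[
F_i=\{g\in F\mid \alpha_j(g)=0\text{ for all }j<i\}.
\]
Multiplication by a strictly upper triangular matrix moves entries further from the diagonal. Hence for $u\in F_i$, $g\in F$ and $j\le i$,
\begin{equation}\label{Eq:Leading}
\alpha_j(gu)=\alpha_j(g)+\alpha_j(u),\qquad \alpha_j(u^g)=\alpha_j(u).
\end{equation}
Thus $F=F_1\ge\dots\ge F_{m+1}=1$ are normal subgroups, and $\alpha_i\colon F_i\to\Z$ is a homomorphism with kernel $F_{i+1}$ that is invariant under conjugation by $F$.

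\subsection{Subgroups}\label{Sec:Subgroups}

For $H\le F$ write $H_i=H\cap F_i$. A \emph{basis} of $H$ is a sequence $(h_1,\dots,h_m)$ such that $h_i\in H_i$ and $\alpha_i(h_i)$ is the non-negative generator of $\alpha_i(H_i)$, with $h_i=1$ if this generator is zero. Then $H_i=\langle h_i\rangle H_{i+1}$. So each $h\in H$ has a unique expression $h_1^{\beta_1}\cdots h_m^{\beta_m}$ in which the trivial $h_i$ are omitted. We find it by \emph{sifting}: for $h\in H_i$ and $h_i\ne1$, put $\beta_i=\alpha_i(h)/\alpha_i(h_i)$ and continue with $h_i^{-\beta_i}h$. Sifting the elements $h_i^{\mp1}h_jh_i^{\pm1}$ for $i<j$ gives the usual polycyclic presentation of $H$ on the non-trivial $h_i$ \cite[Chapter~9]{Sim94}.

Call the basis \emph{reduced} if $0\le\alpha_j(h_i)<\alpha_j(h_j)$ whenever $i<j$ and $h_j\neq1$. By (\ref{Eq:Leading}), any basis can be reduced by multiplying each $h_i$ on the right by suitable powers of $h_{i+1},\dots,h_m$, in this order. The reduced basis is unique. Indeed, suppose that two of them have $h_i\ne h_i'$, and let $\alpha_j$ be the first non-zero entry of $h_i^{-1}h_i'\in H_{i+1}$. Then $\alpha_j(h_i')-\alpha_j(h_i)$ is a non-zero multiple of $\alpha_j(h_j)=\alpha_j(h_j')$, which the inequalities forbid.

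Subgroups of $F$ and of $F\times F$ are stored as lists of generators. A \emph{coset} is either the empty set or a set $xP$, stored as $x$ together with the subgroup $P$. The set $xP$ determines $P$. Two-sided translates are again cosets, since $xPy=xyP^y$.

\subsection{Logspace, \texorpdfstring{\tcz{}}{TC0}, and compressed words}\label{Sec:Models}

By \tcz{} we mean the functions computed by DLOGTIME-uniform threshold circuits of constant depth and polynomial size \cite{Vol99}. This class is closed under composition and under parallel search through polynomially many candidates. It contains iterated addition, iterated multiplication and division with remainder of binary integers \cite{HAB02}. Time and space refer to a multi-tape Turing machine, whose input and output tapes do not count as space.

A \emph{compressed word} is either a word with (possibly nested) binary exponents, or a straight-line program, that is, an acyclic grammar with one rule $A\to BC$ or $A\to y$ for each non-terminal $A$, where $y$ is a letter or empty. Binary Mal'cev coordinates, relative to the generators or to fixed commutators in them, are a case of the first kind. The \emph{size} of a compressed word is the number of bits in its encoding (see also Remark~\ref{Rem:Size}). A word of size $M$ expands to length at most $2^M$.

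We say that a problem has \emph{low complexity} if it satisfies the following bounds, which are those asserted in \cite{MMO19}.
\begin{itemize}
\item On ordinary input of length $L$, it is solvable in \tcz{}, and also by a machine using space $O(\log L)$ and time $O(L\log^2L)$. The output has a bounded number of words. They are written with binary exponents, and their expanded length is polynomial in $L$.
\item On input consisting of $n$ compressed words of size at most $M$, it is solvable by a machine using space $O(M)$ and time $O(nM^3)$. The output is compressed in the same way.
\end{itemize}

A \emph{bounded procedure} takes a bounded number of integers and performs a bounded number of steps. Each step is an addition, subtraction, multiplication, comparison, division with remainder, or extended gcd of two integers. The subgroups passed to it must therefore have a bounded number of generators. Products, powers (by (\ref{Eq:Power})), sifting and reduction of a basis are bounded procedures, and so is any composition of boundedly many bounded procedures.

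On $b$-bit input, a bounded procedure meets only $O(b)$-bit integers. With schoolbook arithmetic and Euclid's algorithm it runs in space $O(b)$ and time $O(b^2)$. If $b=O(\log L)$, it also has \tcz{} circuits of size polynomial in $L$, because gcds and small B\'ezout coefficients can then be found by parallel search.

\subsection{Fundamental algorithms}\label{Sec:Fundamental}

We refer to the subroutines of this section by their names in bold.

\paragraph{Closure.} For subsets $S$ and $Y$ of a group of class at most $c$, the commutators
\[
[s,y_1,\dots,y_k]\qquad(s\in S,\quad y_1,\dots,y_k\in Y^{\pm1},\quad 0\le k<c)
\]
generate the smallest subgroup that contains $S$ and is normalized by $Y$. This follows from $z^y=z[z,y]$, as the commutators with $k=c$ are trivial.

\begin{lemma}[\textbf{Fibre}]\label{Lem:Fibre}
Let $P=\langle p_1,\dots,p_s\rangle$ be a subgroup of $F$ or of $F\times F$, let $\lambda\colon P\to\Z$ be a homomorphism given by the values $a_j=\lambda(p_j)$, and let $t\in\Z$. For bounded $s$, a bounded procedure computes the coset $\lambda^{-1}(t)$.
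\end{lemma}

\begin{proof}
The case $\lambda=0$ is trivial. Otherwise write $e=\gcd(a_1,\dots,a_s)=\sum u_ja_j$ and put
\begin{equation}\label{Eq:Euclid}
p=p_1^{u_1}\cdots p_s^{u_s},\qquad q_j=p_jp^{-a_j/e}.
\end{equation}
Then $\lambda(p)=e$, $\lambda(q_j)=0$ and $P=\langle p,q_1,\dots,q_s\rangle$. Let $Q$ be the \textbf{Closure} of $\{q_1,\dots,q_s\}$ under $p$. We have $Q\le\ker\lambda$ and $P=\langle p\rangle Q$, so $Q=\ker\lambda$. The fibre is $p^{t/e}Q$ if $e$ divides $t$, and is empty otherwise.
\end{proof}

\paragraph{Basis.} Applied to $\alpha_i\colon H_i\to\Z$, this construction gives $h_i=p$ (or $h_i=1$ if the map is zero) and generators of $H_{i+1}$. So $m$ rounds produce a basis of $H$, again by a bounded procedure.

\begin{lemma}[\textbf{Diagonal}]\label{Lem:Diagonal}
Given a coset $C$ in $F\times F$, a bounded procedure computes the coset $\{g\in F\mid(g,g)\in C\}$.
\end{lemma}

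\begin{proof}
The subgroups $\Delta_i=\{(u,v)\mid u^{-1}v\in F_i\}$ descend from $\Delta_1=F\times F$ to the diagonal $\Delta_{m+1}$. By (\ref{Eq:Leading}) and the identity
\[
(uu')^{-1}(vv')=(u^{-1}v)^{u'}\,(u'^{-1}v'),
\]
the map $\delta_i(u,v)=\alpha_i(u^{-1}v)$ is a homomorphism $\Delta_i\to\Z$ with kernel $\Delta_{i+1}$. If $C\cap\Delta_i=zP$, then $z\in\Delta_i$, $P\le\Delta_i$ and
\[
C\cap\Delta_{i+1}=z\,\{p\in P\mid\delta_i(p)=-\delta_i(z)\}.
\]
Thus at most $m$ calls to \textbf{Fibre} give $C\cap\Delta_{m+1}$. Project it to the first factor.
\end{proof}

The one task that is not a bounded procedure is reading the input.

\begin{lemma}[\textbf{Input}]\label{Lem:Input}
The matrix of a word, and the reduced basis of the subgroup of $F$ generated by a list of words, can be computed within the circuit, space and time bounds of \S\ref{Sec:Models}. Their entries have $O(\log L)$ bits for ordinary input and $O(M)$ bits for compressed input.
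\end{lemma}

\begin{proof}
\emph{Circuits.} Formula (\ref{Eq:Product}) evaluates a word in \tcz{}. For a list, run \textbf{Basis} on all the words at once, keeping group elements as words. The construction in Lemma~\ref{Lem:Fibre} is valid for any $s$, and the $a_j$ are polynomially bounded. We need polynomially bounded $u_j$ as well. By parallel search find all $e_j=\gcd(a_1,\dots,a_j)$ and polynomially bounded $\mu_j,\nu_j$ with $e_j=\mu_je_{j-1}+\nu_ja_j$, where $e_0=0$. The products $u_j=\nu_j\mu_{j+1}\cdots\mu_s$ satisfy $\sum u_ja_j=e$. Choose $k$ with $a_k\neq0$, reduce each $u_j$ with $j\ne k$ modulo $a_k$, and solve this equation again for $u_k$. Now all $u_j$ are polynomially bounded.

The words (\ref{Eq:Euclid}) and their commutators are then concatenations of polynomially many copies of the $p_j^{\pm1}$, so they can be written down in \tcz{}. After $m$ rounds we have a basis consisting of words of polynomial length. Evaluate it and reduce it.

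\emph{Size.} It follows that the entries of the reduced basis are polynomially bounded in the total length of the generators. By (\ref{Eq:Product}), words of length at most $\ell$ represent only $\ell^{O(1)}$ elements, and discarding repeated elements does not change the reduced basis. So a subgroup generated by \emph{any number} of words of length at most $\ell$ has a reduced basis with $O(\log\ell)$-bit entries. We use this with $\ell=L$ or $\ell=2^M$.

\emph{Machines.} Keep the reduced basis for the words read so far. Evaluate the next word, apply \textbf{Basis} to the resulting $m+1$ matrices, and reduce. By the size bound, each update takes space $O(\log\ell)$ and time $O(\log^2\ell)$. It remains to evaluate a single word.

An ordinary word is multiplied out in time $O(\log L)$ per letter. A word with binary exponents needs $O(M)$ products and powers, each taking time $O(M^2)$. The stack of intermediate results holds values of disjoint subexpressions, each with a number of bits at most proportional to its size, so it occupies space $O(M)$.

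A straight-line program with $k$ non-terminals has size $\Theta(k\log k)$, and its value has $O(k)$-bit entries. By Chebyshev's estimates, these are determined by their residues modulo $O(k/\log k)$ primes of size $O(k)$. Modulo one prime, the table of values of all non-terminals has $O(k\log k)$ bits and is filled in time $O(k^2\log k)$. Merge the residues one prime at a time by the Chinese remainder theorem, in time $O(k^2)$ each. In total this takes space $O(k\log k)=O(M)$ and time $O(k^3)$.
\end{proof}

\begin{remark}\label{Rem:Size}
The theorems of \cite{MMO19} are stated in terms of encoded size, but that paper also allows a program to be measured by its number $k$ of non-terminals. Our time bound holds in that measure too, and our space is $O(k)$ cells, each large enough to name a non-terminal. One can also work in $O(k)$ \emph{bits}, by summing (\ref{Eq:Product}) directly and naming positions by $k$-bit paths in the derivation tree. We do not claim $O(k)$ bits and cubic time simultaneously.
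\end{remark}

\section{Algorithmic problems}

One complexity analysis serves for all the problems. We have $G=F/N$, where $N$ is the normal closure of $R$ in $F$. Apply \textbf{Input} to $R$, to each given subgroup and to each given element. The \textbf{Closure} under $X$ of the basis of $\langle R\rangle$ gives generators of $N$. Adding these to each given subgroup, we obtain its full preimage in $F$, which we denote by the same letter. The instance is now a bounded number of $b$-bit integers, where $b=O(\log L)$ or $b=O(M)$.

Suppose that a bounded procedure computes the answer as a list of matrices. Sift them through a fixed basis $(f_1,\dots,f_m)$ of $F$, whose members are fixed words over $X^{\pm1}$. This gives words $f_1^{\beta_1}\cdots f_m^{\beta_m}$ with $O(b)$-bit exponents, and hence with expanded length $2^{O(b)}$. Repeated squaring turns them into straight-line programs with $O(b)$ non-terminals, and Remark~\ref{Rem:Malcev} turns them into Mal'cev coordinates. By \S\ref{Sec:Models}, the problem then has low complexity.

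\emph{So in each proof below it is enough to give a bounded procedure for the lifted instance.}

\subsection{Subgroup conjugacy and normalizers}

We first show how to impose one conjugacy condition on a coset of candidates.

\begin{lemma}\label{Lem:Conjugate}
Given a coset $S=xP$ in $F$, a subgroup $V\le F$ normalized by $P$, and $a,b\in F$, a bounded procedure computes the coset
\[
S'=\{g\in S\mid a^g\in Vb\}.
\]
\end{lemma}

\begin{proof}
Since $P$ normalizes $V$, the set $D=\{(p,pv)\mid p\in P,\ v\in V\}$ is a subgroup of $F\times F$. It is generated by the pairs $(p,p)$ and $(1,v)$, where $p$ and $v$ run over generators of $P$ and $V$. Consider the coset
\[
C=(ax,x)\,D\,(1,b)=\{(ag,\,gvb)\mid g\in S,\ v\in V\}.
\]
We have $ag=gvb$ exactly when $a^g=vb$. So \textbf{Diagonal}, applied to $C$, returns $aS'$.
\end{proof}

\begin{theorem}\label{Thm:Conjugacy}
The following problem has low complexity. Given $G$ and subgroups $H$ and $K$, decide whether $H^g=K$ for some $g\in G$, and if so find such a $g$ and generators of $N_G(K)$.
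\end{theorem}

\begin{proof}
Conjugators and normalizers in $G$ are the images of those for the preimages in $F$. Use \textbf{Basis} to find bases $(h_i)$ of $H$ and $(k_i)$ of $K$, and let
\[
S_i=\{g\in F\mid H_i^g=K_i\}.
\]
This set is empty or a left coset of $N_F(K_i)$, and $S_{m+1}=F$. We claim that
\begin{equation}\label{Eq:Step}
S_i=\{g\in S_{i+1}\mid h_i^g\in K_{i+1}k_i\}.
\end{equation}
If $g$ lies in the right side, then $H_i^g=\langle h_i^g,K_{i+1}\rangle=\langle k_i,K_{i+1}\rangle=K_i$. Conversely, let $H_i^g=K_i$. Intersecting with the normal subgroup $F_{i+1}$ shows that $g\in S_{i+1}$. By (\ref{Eq:Leading}) we have $\alpha_i(H_i)=\alpha_i(K_i)$, so $\alpha_i(h_i^g)=\alpha_i(h_i)=\alpha_i(k_i)$. Therefore $h_i^gk_i^{-1}\in K_{i+1}$, which proves (\ref{Eq:Step}).

Now Lemma~\ref{Lem:Conjugate}, with $P=N_F(K_{i+1})$ and $V=K_{i+1}$, computes $S_i$ from $S_{i+1}$. After at most $m$ calls we reach either the empty set or $S_1=gN_F(K)$.
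\end{proof}

Taking $H=K$ gives the normalizer of any subgroup.

\subsection{Coset intersection}

\begin{theorem}\label{Thm:Cosets}
The following problem has low complexity. Given $G$, subgroups $H$ and $K$, and $g_1,g_2\in G$, decide whether $g_1H\cap g_2K$ is non-empty, and if so find an element of it and generators of $H\cap K$.
\end{theorem}

\begin{proof}
Taking preimages in $F$ commutes with intersection. Apply \textbf{Diagonal} to $(g_1,g_2)(H\times K)$. The result is $g_1H\cap g_2K$, which is empty or a left coset of $H\cap K$.
\end{proof}

Conjugacy of tuples is a chain of intersections of the kind in Lemma~\ref{Lem:Conjugate}. In the next theorem the constants may also depend on $l$.

\begin{theorem}\label{Thm:Tuples}
For fixed $l$, the following problem has low complexity. Given $G$ and tuples $(a_1,\dots,a_l)$ and $(b_1,\dots,b_l)$, decide whether some $g\in G$ satisfies $a_j^g=b_j$ for all $j$, and if so find such a $g$ and generators of $C_G(b_1,\dots,b_l)$.
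\end{theorem}

\begin{proof}
Starting from $S=F$, impose the conditions $a_j^g\in Nb_j$ one after another, by Lemma~\ref{Lem:Conjugate} with $V=N$. The result is the preimage of the set of conjugators in $G$, and that set is empty or equal to $gC_G(b_1,\dots,b_l)$.
\end{proof}

\begin{remark}\label{Rem:Malcev}
Intersection also converts an element $g$ to Mal'cev coordinates in $G$ by a bounded procedure. Let $z_1,\dots,z_s\in F$ represent a Mal'cev basis of $G$ of bounded length, and put $B_i=\langle z_i,\dots,z_s\rangle N$. For $g\in B_i$ and $z_i\ne1$, compute $\langle z_i\rangle\cap gB_{i+1}=z_i^{\gamma}\langle z_i^{e}\rangle$. Exponents of powers of $z_i$ are read off at the first non-zero $\alpha_j(z_i)$. The $i$th coordinate is $\gamma$, reduced modulo $e$ if $e\neq0$, and we continue with $z_i^{-\gamma}g\in B_{i+1}$. If $z_i=1$, the coordinate is $0$.
\end{remark}

\subsection{Isolator}

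The isolator $\Is_G(H)$ is the set of elements of $G$ that have a positive power in $H$. Our algorithm shrinks a subgroup containing it, and the following classical fact tells us when to stop.

\begin{lemma}\label{Lem:Index}
Let $H$ be a subgroup of a finitely generated nilpotent group $P$. If no non-zero homomorphism $P\to\Z$ vanishes on $H$, then $H$ has finite index in $P$.
\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the lower central series of $P$. By hypothesis the finitely generated abelian group $P/H\Gamma_2$ is finite, say of order $e$. The $i$-fold commutator induces a multilinear map $(P/\Gamma_2)^i\to\Gamma_i/\Gamma_{i+1}$ whose values generate the target. Since $e$th powers lie in $H\Gamma_2$,
\[
[x_1,\dots,x_i]^{e^i}\in[x_1^e,\dots,x_i^e]\,\Gamma_{i+1}\subseteq H\Gamma_{i+1}.
\]
Thus $H\Gamma_i/H\Gamma_{i+1}$, which is a quotient of the finitely generated abelian group $\Gamma_i/\Gamma_{i+1}$, has finite exponent and is finite. The subgroups $H\Gamma_i$ descend from $P$ to $H$.
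\end{proof}

\begin{theorem}\label{Thm:Isolator}
The following problem has low complexity. Given $G$ and a subgroup $H$, find generators of $\Is_G(H)$.
\end{theorem}

\begin{proof}
\emph{Algorithm.} The preimage of $\Is_G(H)$ is $\Is_F(H)$. Start with $P=F$. As long as there is a non-zero homomorphism $\lambda\colon P\to\Z$ vanishing on $H$, replace $P$ by $\ker\lambda$, using \textbf{Fibre}.

Since $\Z$ is torsion-free, each $\lambda$ vanishes on $\Is_F(H)$, so $P\supseteq\Is_F(H)$ throughout. At the end $H$ has finite index in $P$ by Lemma~\ref{Lem:Index}, so $P=\Is_F(H)$.

\emph{Complexity.} Each round lowers the Hirsch length of $P$, so there are at most $m$ rounds. To find $\lambda$, compute a \textbf{Basis} of $P$ and its polycyclic presentation, and sift the generators of $H$. Integer values on the basis define a homomorphism vanishing on $H$ exactly when they give the value $0$ to each relator and each generator of $H$. This is a homogeneous linear system of bounded size. Gaussian elimination, with denominators cleared, finds a non-zero integer solution or shows that there is none.
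\end{proof}

\subsection{Torsion subgroup}

\begin{theorem}\label{Thm:Torsion}
The following problem has low complexity. Given $G$, find generators, a presentation and the order of its torsion subgroup $T$.
\end{theorem}

\begin{proof}
We have $T=I/N$, where $I=\Is_F(N)$. The previous proof computes $I$ and shows that this quotient is finite. Find bases $(t_i)$ of $I$ and $(w_i)$ of $N$. The images of the $t_i$ generate $T$. To present $T$, sift the $w_i$ through $(t_i)$ and add them as relators to the polycyclic presentation of $I$. Finally,
\[
|I_i:N_i|=|\alpha_i(I_i):\alpha_i(N_i)|\cdot|I_{i+1}:N_{i+1}|,
\]
and so $|T|=\prod_{t_i\ne1}\alpha_i(w_i)/\alpha_i(t_i)$.
\end{proof}

This number is the output of a bounded procedure on $O(\log L)$-bit integers, which recovers one more result of \cite{MMO19}.

\begin{corollary}
For fixed $c$ and $r$, the torsion subgroup of $G=\langle X\mid R\rangle$ has order at most polynomial in the total length of $R$.
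\end{corollary}

\end{document}
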